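# EXACT CONDITIONS FOR ROBUSTNESS OF MULTIPLE TESTING AGAINST LINEAR DEPENDENCE

Claude

*Autonomous unpublished manuscript*

Clarke and Hall (2009) showed that false discoveries follow the same Poisson law as under independence when the test statistics form a finite moving average, with nonnegative weights, of disturbances whose density decays like $\exp(-Cx^\gamma)$, $\gamma\ge1$. We determine how light the tails must be, and how strong the dependence may be. Clustering is absent from all one-sided moving averages with nonnegative weights if and only if it is absent from the single process $\varepsilon_i+\varepsilon_{i+1}$. No smoothness of the tail is required. For regular light tails we then treat arbitrary square-summable weights, of either sign. If $r_n$ is the correlation at lag $n$, and $x_n$ the upper $1/n$ quantile of a test statistic, the Poisson approximation holds whenever $r_n(\log n)^2/x_n^2\to0$. Conversely, it can hold only if this convergence takes place outside a set of lags of density zero. For monotone correlations the condition is necessary and sufficient. It reduces to Berman's condition for Normal disturbances, and is automatic for exponential tails.

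**1. Introduction.** Dependence can upset the calibration of a large family of tests in two ways. One false discovery may bring others with it at nearby indices. Alternatively, a weak but persistent dependence may raise or lower many statistics together, so that the rate of false discoveries becomes random. Clarke and Hall (2009), Theorems 3.2 and 3.3, ruled out the first effect for a class of light-tailed moving averages. The second cannot arise in their theorems, which are stated for processes of finite order.

We show that the first effect is governed by an elementary property: when the sum of two disturbances is large, both should be large. If so, then during an exceedance a disturbance can be large only if all those with equal or greater weight are large too. The set of large disturbances therefore identifies the index of the exceedance, and cannot serve two indices at once. This argument does not involve evaluating the tail of the test statistic.

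The second effect is due to the many disturbances with very small weights. Their combined contribution is nearly Gaussian, so only its covariance matters. At the critical point for $n$ tests, the rejection probability reacts to displacements of order $x_n/\log n$, whereas a correlation $r_n$ produces common displacements of order $r_n^{1/2}$. Comparing these two scales gives the condition in the abstract.

The closest earlier results belong to extreme value theory. Rootzén (1986, 1987) obtained Poisson limits for infinite moving averages with densities asymptotic to $cx^\alpha\exp(-x^\gamma)$; Davis and Resnick (1988) treated convolution-equivalent tails; and Klüppelberg and Lindner (2005) extended Rootzén's results for $\gamma>1$ to densities with a smooth convex exponent. All of them require summable weights, which excludes long memory. The class of Klüppelberg and Lindner includes some tails lighter than those in our Theorems 3.3 and 3.4. In related work, Zhang et al. (2023) studied tail dependence of linear combinations of exponential-tailed variables; Foss and Korshunov (2007) studied lower limits of convolution ratios such as that in (3.3) below; Kulik (2008) treated sums of extreme values under long memory; and Hall and Wang (2010) developed the case of Student's $t$-statistics.

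For Gaussian sequences, Berman (1964) introduced the condition $r_n\log n\to0$, and Mittal and Ylvisaker (1975) showed that other limits arise when $r_n\log n$ has a positive limit or diverges regularly. See also Leadbetter, Lindgren and Rootzén (1983). Theorem 3.4 locates the corresponding boundary for non-Gaussian linear processes. We know of no earlier version of its converse part, which assumes no regularity of $r_n$, even in the Gaussian case.

**2. Error rates and the Poisson property.** The statistics $X_1,\dots,X_\nu$ come from a stationary sequence, and all probabilities refer to the case where every null hypothesis is true. Let $N$ be the number of $i\le\nu$ with $X_i>t$, where, as $\nu\to\infty$,

$$\nu P(X_0>t)\to\beta\in(0,\infty).\tag{2.1}$$

Under independence $N$ is asymptotically Poisson with mean $\beta$. In particular, the family-wise error rate satisfies

$$P(N\ge1)\to1-e^{-\beta}.\tag{2.2}$$

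Procedures based on the false-discovery rate use several critical points. Let $t_1,\dots,t_m$ satisfy (2.1) with limits $\beta_1,\dots,\beta_m$, and let $J_1,\dots,J_m$ be subintervals of $(0,1]$. We say that the sequence has the *Poisson property* if, for all such choices, the counts

$$\#\{i: i/\nu\in J_j,\ X_i>t_j\},\qquad 1\le j\le m,$$

have the same joint limit law as for independent statistics. This property contains the approximations (2.4) and (2.7) of Clarke and Hall (2009), for the generalized family-wise error rate and for the procedure of Benjamini and Hochberg (1995).

**3. Conditions under which dependence can, or cannot, be ignored.**

3.1. *The model.* We say that there is *no clustering* if

$$P(X_h>x\mid X_0>x)\to0\quad\text{as }x\to\infty,\text{ for each }h\ne0.\tag{3.1}$$

The statistics are given by

$$X_i=\sum_k\theta_k\varepsilon_{i+k},\qquad \sum_k\theta_k^2=1,\tag{3.2}$$

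where the $\varepsilon_k$ are independent copies of $\varepsilon$. If infinitely many weights are nonzero we assume $E\varepsilon=0$ and $E\varepsilon^2=1$. The weights are *one-sided* if they vanish on a half-line, as for finite-order and causal processes.

For $s=\pm1$, call the upper tail of $\eta=s\varepsilon$ *active* if $s\theta_k>0$ for some $k$. Conditions on an active tail are stated in terms of $\eta$ and of independent copies $\eta_1,\eta_2$.

3.2. *A necessary and sufficient condition for no clustering.* For an unbounded tail, consider the condition

$$\frac{P(\eta>x-v)}{P(\eta_1+\eta_2>x)}\to0\quad\text{as }x\to\infty,\text{ for each }v>0.\tag{3.3}$$

THEOREM 3.1. *Assume that at least one active tail is unbounded, and that each unbounded active tail satisfies (3.3). If the weights are one-sided, then (3.1) holds. Conversely, if $\eta=\varepsilon$ is unbounded above and violates (3.3), then (3.1) fails for $X_i=2^{-1/2}(\varepsilon_i+\varepsilon_{i+1})$.*

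Condition (3.3) is the sufficient condition (3.6) of Clarke and Hall, specialized to two equal weights. Thus that one case decides all the others. For processes of finite order, their Theorem 3.2 converts (3.1) into a Poisson limit for the indices of false discoveries.

3.3. *Two-sided weights.* If the weights extend indefinitely in both directions, extremely light tails can themselves produce clusters. They are excluded by the condition

$$P(\eta_1\le\eta_2\mid\eta_1+b\eta_2>x)\to0\quad\text{as }x\to\infty,\text{ for each }0<b<1.\tag{3.4}$$

THEOREM 3.2. (i) *If at least one active tail is unbounded, and each unbounded active tail satisfies (3.3) and (3.4), then (3.1) holds without restriction on the weights.* (ii) *For $\theta_k$ proportional to $(1+|k|)^{-1}$, there is a distribution satisfying (3.3) for which (3.1) fails.*

3.4. *A mixed Poisson approximation for all weights.* Put $\psi(x)=-\log P(\eta>x)$. Our regularity conditions are that

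$$\psi\text{ is regularly varying with finite index }\gamma\ge1,\text{ and asymptotic to a convex function},\tag{3.5}$$

and that, along any sequence with $x\to\infty$ and $u\ge0$,

$$\psi(x+u)-\psi(x)\to\begin{cases}0&\text{if }u\psi(x)/x\to0,\\ \infty&\text{if }u\psi(x)/x\to\infty.\end{cases}\tag{3.6}$$

Informally, (3.6) says that the hazard rate is of order $\psi(x)/x$. In the rest of this section we assume that

$$E\varepsilon=0,\quad E\varepsilon^2=1,\quad E|\varepsilon|^3<\infty,\quad\text{and each active tail is unbounded and satisfies (3.3), (3.5), (3.6)}.\tag{3.7}$$

The two tails may have different indices. Put $L=\log\nu$, $S=\{k:|\theta_k|>L^{-13}\}$, and

$$W=\sum_{k\in S}\theta_k\varepsilon_k,\qquad Z_i=\sum_{k\notin S}\theta_k\zeta_{i+k},\qquad \Lambda=\sum_{i=1}^\nu P(W+Z_i>t\mid Z_i),$$

where the $\zeta_k$ are independent standard Normal variables, independent of the $\varepsilon_k$.

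THEOREM 3.3. *Under (2.1) and (3.7), $E\Lambda\to\beta$ and, for each $k\ge0$,*

$$P(N=k)-E(e^{-\Lambda}\Lambda^k/k!)\to0.$$

*Consequently $\limsup P(N\ge1)\le1-e^{-\beta}$, and the following are equivalent: (2.2) holds; $N$ is asymptotically Poisson with mean $\beta$; $\Lambda\to\beta$ in probability.*

Hence a family-wise error rate calibrated under independence is asymptotically valid, whatever the signs of the weights and however long the memory. The next result says when it is exact.

3.5. *The critical strength of dependence.* For large $n$ define

$$r_n=\sum_k\theta_k\theta_{k+n},\qquad x_n=\inf\{x:P(X_0>x)\le1/n\},\qquad a_n=\frac{\log n}{x_n}.$$

THEOREM 3.4. *Assume (3.7).*

(i) *If $a_n^2r_n\to0$, then the Poisson property holds.*

(ii) *If (2.1) implies (2.2) for every $\beta$, then for each $c>0$ the set $\{n:a_n^2|r_n|>c\}$ has density zero.*

(iii) *If $|r_n|$ is eventually nonincreasing, then the Poisson property holds if and only if $a_n^2r_n\to0$.*

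For irregular correlations, parts (i) and (ii) differ by a set of lags of density zero. There the exact criterion for a Poisson limit of $N$ is that of Theorem 3.3, which we have not reduced to an explicit condition on $r_n$.

**4. Examples.**

4.1. *Tails satisfying (3.3).* If $\psi$ is regularly varying with index $\gamma>1$, then (3.3) holds, since $P(\eta_1+\eta_2>x)\ge e^{-2\psi(x/2)}$.

It also holds if $P(\eta>x)\asymp e^{-\psi_0(x)}$ for any finite convex $\psi_0$. Indeed, take $d$ large and fixed. For each $j$ with $x/3\le jd\le2x/3$, the event $jd<\eta_1\le(j+1)d$ contributes to the denominator of (3.3) at least a constant multiple of

$$e^{-\psi_0(jd)-\psi_0(x-jd)}\ge e^{-\psi_0(v)-\psi_0(x-v)}.$$

If $P(\eta>x)\asymp x^\alpha e^{-Cx}$, splitting the range of $\eta_1$ in the same way gives $P(\eta_1+\eta_2>x)\asymp P(\eta>x)\int_1^xy^\alpha\,dy$. So (3.3) holds precisely when $\alpha\ge-1$. These cases include all those in Theorem 3.3 of Clarke and Hall.

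4.2. *Long memory.* Suppose that the moment conditions in (3.7) hold, and that each active tail has density asymptotic to $cx^\alpha\exp(-Cx^\gamma)$, where $\gamma>1$, or $\gamma=1$ and $\alpha\ge-1$. Then (3.7) holds. Since $-\log P(X_0>x)=O(x^\gamma)$, we have $a_n=O\{(\log n)^{1-1/\gamma}\}$, and the Poisson property follows from

$$r_n(\log n)^{2-2/\gamma}\to0.$$

This covers every polynomial rate of decay of the correlations. When $\gamma=1$ it covers *every* square-summable sequence of weights.

For $1\le\gamma\le2$, the estimates in Section 5.3 give $a_n\asymp(\log n)^{1-1/\gamma}$. Take $\theta_k$ proportional to $k^{-1/2}(\log k)^{-b}$ for $k\ge2$, and zero otherwise, where $b>1/2$. Then $r_n$ is decreasing and of order $(\log n)^{1-2b}$. The Poisson property therefore holds if and only if $b>3/2-1/\gamma$.

**5. Technical arguments.** The letters $c,C$ denote positive constants whose values may change. We write $\xi_k=\theta_k\varepsilon_k$, $\eta_k=\operatorname{sign}(\theta_k)\varepsilon_k$, $\tau_n=\sum_{|k|>n}\theta_k^2$ and $P_x=P(\,\cdot\mid X_0>x)$. For each active sign $s$ we fix a *leading index*, at which $s\theta_k$ is greatest.

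5.1. *Proof of Theorem 3.1.* The converse follows from

$$P(\varepsilon_0+\varepsilon_1>x,\ \varepsilon_1+\varepsilon_2>x)\ge P(\varepsilon>x-v)P(\varepsilon>v)^2.$$

The direct part has three steps. One-sidedness is used only at the very end.

*Step 1: exchanging two disturbances.* Let $a\ne b$ be indices whose weights have the same sign, with $\alpha=\theta_a/\theta_b\ge1$. We claim that, for each $v>0$,

$$\sup_xP_x(\eta_a\le v,\ \eta_b>M)\to0\quad\text{as }M\to\infty.\tag{5.1}$$

This is trivial for a bounded tail. Otherwise condition on the other disturbances, so that $X_0>x$ becomes $\alpha\eta_a+\eta_b>y$. Put $z=\max(M,y-\alpha v)$. Then

$$P(\alpha\eta_a+\eta_b>y,\ \eta_a\le v,\ \eta_b>M)\le P(\eta>z),$$

whereas, by restricting to $\eta_a\ge\eta_b$,

$$P(\alpha\eta_a+\eta_b>y)\ge\tfrac12P(\eta_a+\eta_b>z+\alpha v).$$

By (3.3) the ratio tends to zero uniformly in $y$, which proves (5.1).

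*Step 2: remote disturbances do not cause exceedances.* Write $X_0=V+U+R$, where $V$ is the sum of $\xi_k$ over the leading indices, $R=\sum_{|k|>n}\xi_k$, and $U$ contains the other terms. We claim that, for each $v>0$, all sufficiently large $n$ and all $x$,

$$P_x(V\le v,\ U\le x-v-3)\le C_v\tau_n.\tag{5.2}$$

Only infinite-order processes need be considered. Put $w=v+1$. We first show that, for $|b|>n$ and all $y$,

$$E[\min\{1,\theta_b^2(\varepsilon_b-\varepsilon_b')^2\};\,R>y]\le C_v\theta_b^2P(V+R>y+w),\tag{5.3}$$

where $\varepsilon_b'$ is an independent copy of $\varepsilon_b$. We may suppose $\theta_b\neq0$. Given $R-\xi_b$, the event $R>y$ has the form $\eta_b>z$.

If $|\theta_b|z\le1$, the conditional left side of (5.3) is at most $2\theta_b^2$. The conditional probability on the right is at least $P(V>w+1)P(\eta_b\ge0)>0$.

If $|\theta_b|z>1$, the left side is at most $P(\eta_b>z)$, which vanishes for large $n$ if the tail is bounded. For an unbounded tail, (3.3) gives $P(\eta>2z)=o\{P(\eta>z)\}$, and hence

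$$P(\eta>z)\le C(u/z)^2P(\eta>u),\qquad1\le u\le z.$$

Take $u=(w+1)|\theta_b|z/|\theta_a|$, where $a$ is the leading index of the same sign. For large $n$ this lies in $[1,z]$. The conditional probability on the right of (5.3) is at least $P\{V>(w+1)|\theta_b|z\}P(\eta_b\ge0)\ge cP(\eta>u)$. This proves (5.3).

Now let $g=\min\{(R-y)_+,1\}$. The Efron–Stein inequality states that $\operatorname{var}g\le\sum_bE(g-g^{(b)})_+^2$, where $g^{(b)}$ is obtained by resampling $\varepsilon_b$. Each term is bounded by the left side of (5.3). For $y\ge2$,

$$\operatorname{var}g\ge P(R\le y)P(R\ge y+1)\ge\tfrac34P(R\ge y+1).$$

Thus $P(R\ge y+1)\le C_v\tau_nP(V+R>y+w)$. Conditioning on $U$ and taking $y=x-U-v-1$ yields (5.2).

*Step 3: the set of large disturbances.* Suppose that $P_x(X_h>x)\ge c$ along a sequence $x\to\infty$, where $h\ne0$. Along a subsequence, the law of $(\varepsilon_k)$ given $\{X_0>x,X_h>x\}$ converges weakly on $[-\infty,\infty]^{\mathbb Z}$ to that of a sequence $(e_k)$. These conditional laws are bounded by $c^{-1}P_x$, so upper bounds on the $P_x$-probabilities of open sets pass to the limit.

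Put $A_s=\{k:se_k=\infty\}$. Almost surely:

(a) $A_s\subseteq\{k:s\theta_k>0\}$. Indeed, if $s\theta_k\le0$, then $P_x(s\varepsilon_k>M)\le P(s\varepsilon>M)$ by monotonicity.

(b) If $b\in A_s$ and $s\theta_a\ge s\theta_b$, then $a\in A_s$. This follows from (5.1).

(c) $A_1\cup A_{-1}$ is nonempty. Indeed, by (5.2), the probability that all $e_k$ are finite and $\theta_ae_a<v/2$ at each leading index is at most $C_v\tau_n/c$. Let $n\to\infty$ and then $v\to\infty$.

Applying the same reasoning to $X_h$ shows that $A_s-h$ also satisfies (a) and (b). Any two sets satisfying (b) are nested. If $A_s$ were finite and nonempty, then $A_s$ and $A_s-h$ would be nested and of equal size, hence equal, which is impossible. If $A_s$ is infinite, then (a), (b) and $\theta_k\to0$ force both sets to equal $\{k:s\theta_k>0\}$. So, for some $s$, with positive probability,

$$A_s=A_s-h=\{k:s\theta_k>0\}\neq\emptyset.\tag{5.4}$$

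This cannot happen for one-sided weights. ∎

5.2. *Proof of Theorem 3.2.* (i) If $s\theta_a>s\theta_b>0$ and the corresponding tail is unbounded, then

$$\sup_xP_x(s\varepsilon_b\ge s\varepsilon_a,\ s\varepsilon_b>M)\to0\quad\text{as }M\to\infty.\tag{5.5}$$

To see this, condition as in Step 1. Large values of $y$ are covered by (3.4), and for the remaining values the conditioning event has probability bounded away from zero.

Suppose that (3.1) fails, so that (5.4) holds with positive probability. Let $B$ be the finite set on which $s\theta_k$ is greatest, and choose $a\in B\setminus(B+h)$ and $b\in(B+h)\setminus B$. By (5.4),

$$s\theta_a>s\theta_b>0,\qquad s\theta_{b-h}>s\theta_{a-h}>0.$$

Apply (5.5) to $X_0$, and to $X_h$ with $a$ and $b$ interchanged. Between them the two bounds cover both orderings of $s\varepsilon_a$ and $s\varepsilon_b$. Hence $P(a\in A_s,\ b\in A_s)=0$, contradicting (5.4).

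(ii) Scaling is immaterial, so take $\theta_k=(1+|k|)^{-1}$. Let $\varepsilon$ be the centered version of a variable that takes the value $n\ge0$ with probability proportional to $w_n$, where $w_0=1/2$ and $0<w_{n+1}\le w_n^3$. Then (3.3) holds, because $w_{\lfloor x-v\rfloor}=o(w_{\lfloor x/2\rfloor+1}^2)$. Put

$$\kappa(u)=\log Ee^{u\varepsilon},\qquad I(\lambda)=\lambda^{-1}\int_0^\lambda u^2\kappa''(u)\,du.$$

For a law with finite support, $\kappa''$ decays exponentially and $I(\lambda)\to0$. Having chosen $w_0,\dots,w_n$, pick $\lambda_n\ge n$ with $I(\lambda_n)<1$ for the law they define. Then choose $w_{n+1}$ so small that the inequalities at $\lambda_1,\dots,\lambda_n$ persist. The limiting law has $I(\lambda_n)\le1$ for all $n$.

By convexity,

$$\tfrac12\{\kappa(u)+\kappa(u')\}-\kappa\{\tfrac12(u+u')\}\le\tfrac14(u-u')\{\kappa'(u)-\kappa'(u')\}.$$

Also $\theta_k-\theta_{k+1}\le2\theta_{k+1}^2$ for $k\ge0$. Summing over adjacent pairs of weights gives $Ee^{\lambda(X_0+X_1)/2}\ge e^{-I(\lambda)}Ee^{\lambda X_0}$. Since $Ee^{\lambda\max(X_0,X_1)}\le2Ee^{\lambda X_0}$, the Cauchy–Schwarz inequality now yields

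$$Ee^{\lambda_n\min(X_0,X_1)}\ge\tfrac12e^{-2}Ee^{\lambda_nX_0}.$$

But $Ee^{\lambda Y}=\int\lambda e^{\lambda x}P(Y>x)\,dx$, so (3.1) would make the ratio of these two expectations tend to zero. ∎

5.3. *Tail estimates.* From now on (3.7) is in force. Put $\Psi(x)=-\log P(X_0>x)$ and $\Psi_k(x)=-\log P(\xi_k>x)$.

Under (3.5), covering the simplex by finitely many small boxes gives, for positive $b_1,b_2$,

$$-\log P(b_1\eta_1+b_2\eta_2>x)\sim\psi(x)\min\{u_1^\gamma+u_2^\gamma:u_j\ge0,\ b_1u_1+b_2u_2=1\}=\psi(x)\|b\|_{\gamma'}^{-\gamma}.$$

Here $\eta_1,\eta_2$ are copies of $\eta$, as in Section 3, and $\gamma'=\gamma/(\gamma-1)\in(1,\infty]$. On $\{\eta_1\le\eta_2\}$ we have $\eta_1+b\eta_2\le\frac12(1+b)(\eta_1+\eta_2)$, and averaging the two coefficients strictly reduces their norm. Hence (3.4) holds, and Theorem 3.2 gives (3.1).

LEMMA 5.1. (i) *For large $x$, $\Psi(x)/x$ is within constant factors of a positive nondecreasing function.*

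(ii) *$\Psi$ satisfies (3.6).*

(iii) *There exist $n$ and $c>0$ such that, for large $x$,*

$$P(X'>x\mid X_0>x)\le\exp\{-\Psi(x)^c\}$$

*whenever $X'=X_h$ with $|h|>2n$, or $X'$ is obtained from $X_0$ by resampling a set of disturbances that includes all those with $|k|\le n$ and $\theta_k\ne0$.*

PROOF. Along with (i) and (iii) we shall find $y=y(x)\to\infty$, and subsets $\mathcal K(x)$ of a fixed finite set, such that

$$\Psi_k(y)/y\asymp\Psi(x)/x\ \text{ for }k\in\mathcal K(x),\qquad P_x\{y<\xi_k\le Cy\text{ for some }k\in\mathcal K(x)\}\to1.\tag{5.6}$$

*Case 1: some active tail has index 1.* The function $\psi_*=\min_k\Psi_k$ is a minimum over the leading indices. It is regularly varying with index 1, and $\psi_*(x)/x$ is asymptotic to a nondecreasing function. By this and Potter's bounds, each active tail satisfies

$$\psi(z)\ge c\,\psi_*(x)\min\{z/x,(z/x)^2\}-1$$

for all $z\ge0$ and large $x$. Put $\lambda=16\psi_*(x)/x$. If $n$ is large and $|k|>n$, it follows that

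$$\lambda|\theta_k|z\le\tfrac12\psi(z)+C\theta_k^2\psi_*(x)+1.$$

Now $e^u\le1+u+u^2e^{u_+}$, $E(\eta^2e^{\psi(\eta_+)/2})<\infty$ and $\lambda^2=o\{\psi_*(x)\}$. Therefore

$$Ee^{\lambda\xi_k}\le1+C\lambda^2\theta_k^2e^{C\theta_k^2\psi_*(x)}\le e^{C'\theta_k^2\psi_*(x)}.$$

Fix $n$ with $C'\tau_n\le1$. Then $R=\sum_{|k|>n}\xi_k$ satisfies $P(R>x/4)\le e^{-3\psi_*(x)}$. For the finite sum $U=X_0-R$, the covering argument above gives

$$P(U>3x/4)\le\exp[-\{3/4-o(1)\}\psi_*(x)].$$

Also $P(X_0>x)\ge P(\xi_k>x)P(X_0-\xi_k\ge0)$ at each leading index. Hence $\{3/4-o(1)\}\psi_*\le\Psi\le\psi_*+C$, which proves (i).

In (iii), the counterpart of $U$ for $X'$ is independent of $U$. So $P(X_0>x,X'>x)\le\exp[-\{3/2-o(1)\}\psi_*(x)]$, as required. Finally, (5.6) holds with $y=x/(4n+2)$ and $\mathcal K(x)=\{|k|\le n:\Psi_k(y)\le2\psi_*(x)\}$. Indeed, the events $R>x/4$, $\xi_k>2x$, and $\xi_k>y$ with $k\notin\mathcal K(x)$, where $|k|\le n$, all have probability $o(e^{-\Psi(x)})$.

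*Case 2: all active indices exceed 1.* Kasahara's theorem [Bingham, Goldie and Teugels (1987), Section 4.12] states that if $\psi$ is regularly varying with index $\gamma>1$, then $\log Ee^{u\eta}$ is regularly varying with index $\gamma'$. Thus $\kappa(u)=\log Ee^{u\varepsilon}$ is regularly varying in each active direction, and only these directions are used below. By convexity, $u\kappa'(u)/\kappa(u)\to\gamma'$ as $|u|\to\infty$.

Under the law tilted by $e^{u\varepsilon}$, the cumulant function of $u\varepsilon/\kappa(u)$ at $z$ is $\kappa\{u+zu/\kappa(u)\}-\kappa(u)$. This tends to $\gamma'z$, so the variance tends to zero. Consequently, for each $b>0$,

$$u^2\kappa''(u)\le b\,\kappa(u)^2+C_bu^2.\tag{5.7}$$

Put $K(\lambda)=\sum_k\kappa(\lambda\theta_k)$, define $\lambda>0$ by $K'(\lambda)=x$, and let $Q_\lambda$ be the law tilted by $e^{\lambda X_0}$. Let $D=\max_k\kappa(\lambda\theta_k)$, attained at a leading index $k_*$. Then $D/\lambda\to\infty$. For $\lambda\le\mu\le2\lambda$, convexity and regular variation give $\kappa(\mu\theta_k)\le C|\theta_k|D$. So (5.7) implies $\lambda^2K''(\mu)=o(D^2)$.

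The term $k_*$ alone shows that $K'(2\lambda)-K'(\lambda)\ge cD/\lambda$. For small $b>0$ we may therefore choose $\mu\in[\lambda,2\lambda]$ with $K'(\mu)=x+bD/\lambda$. By Chebyshev's inequality, $Q_\mu(x<X_0<x+2bD/\lambda)\to1$. Since $K(\mu)-\mu x\ge K(\lambda)-\lambda x$, we obtain $P(X_0>x)\ge\frac12e^{K(\lambda)-\lambda x-4bD}$. Together with Chernoff's bound this gives

$$\Psi(x)=\lambda x-K(\lambda)+o(D),\qquad P_x\le e^{o(D)}Q_\lambda.\tag{5.8}$$

The ratio $u\kappa'(u)/\kappa(u)$ exceeds 1, and tends to 2 at zero and to $\gamma'$ at infinity. So it lies in an interval $[1+c,C]$. Hence $\Psi(x)\asymp K(\lambda)\asymp\lambda x$, which proves (i). Since $K$ grows at most polynomially, we also have $D\ge\lambda\ge\Psi(x)^c$.

For (iii), write $X_0$ and $X'$ in terms of a common set of disturbances, with weights $\theta_k$ and $\theta_k'$. There is an index $k$ with $\theta_k=\theta_{k_*}\ne\theta_k'$, because no nonempty finite set is shift invariant. As the weights accumulate only at zero, $\theta'_k/\theta_k\le b$ for a fixed $b\in(0,1)$. The quantity

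$$\tfrac12\{\kappa(\lambda\theta_j)+\kappa(\lambda\theta_j')\}-\kappa\{\tfrac12\lambda(\theta_j+\theta_j')\}$$

is nonnegative, and increases as $\theta_j'$ moves away from $\theta_j$. At $j=k$ it is therefore at least $D[\frac12(1+b^{\gamma'})-\{\frac12(1+b)\}^{\gamma'}+o(1)]\ge cD$. It follows that

$$P(X_0>x,X'>x)\le e^{-\lambda x}Ee^{\lambda(X_0+X')/2}\le e^{K(\lambda)-\lambda x-cD},$$

and (5.8) gives (iii).

For (5.6), take $\mathcal K(x)=\{k_*\}$ and $y=D/(2\lambda)$, and write $\xi=\xi_{k_*}$. Under $Q_\lambda$ the mean of $e^{-\lambda\xi}$ is $e^{-D}$, and that of $e^{\lambda\xi}$ is at most $e^{CD}$. So $Q_\lambda(y<\xi\le Cy)\ge1-2e^{-D/2}$ for large $C$, and (5.8) gives the second part of (5.6). Undoing the tilt in this bound gives $\Psi_{k_*}(y)\le CD$, while Chernoff's bound gives $\Psi_{k_*}(4y)\ge D$. Hence $\Psi_{k_*}(y)/y\asymp\lambda\asymp\Psi(x)/x$.

*Proof of* (ii). By regular variation, $\Psi_k(z)/z\asymp\Psi(x)/x$ for $k\in\mathcal K(x)$ and $z\in[y/2,Cy]$. As $x/\Psi(x)=o(y)$, we may assume $u\le y/2$, decreasing $u$ in the second case of (3.6) if necessary. Given the other disturbances, write $X_0>x$ as $\xi_k>z$.

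Suppose that $u\Psi(x)/x\to0$. The event $\{x<X_0\le x+u,\ y<\xi_k\le Cy\}$ is empty unless $z\in[y/2,Cy]$. In that case its conditional probability is $o\{P(\xi_k>z)\}$, by (3.6).

Suppose instead that $u\Psi(x)/x\to\infty$. The event $\{X_0>x+u,\ y<\xi_k\le Cy\}$ is empty unless $z'=\max(z,y-u)\in[y/2,Cy]$. In that case its conditional probability is at most $P(\xi_k>z'+u)=o\{P(\xi_k>z)\}$.

Both bounds are uniform in $z$. Integrating and using (5.6) proves (ii). ∎

We record some consequences. By (i) and (ii), on an interval $[x_0,x]$ with $x_0$ large and fixed, $\Psi$ increases by at most 1 over each step of length $cx/\Psi(x)$. Hence, for large $x$,

$$P(X_0>x-u)\le CP(X_0>x)\exp\{Cu\Psi(x)/x\},\qquad u\ge0.\tag{5.9}$$

By (ii), $nP(X_0>x_n)\to1$, and levels satisfying (2.1) exist for every $\beta$. By (i), $a_n$ is within constant factors of a nondecreasing sequence, and $\Psi(x)/x\asymp a_n$ whenever $\Psi(x)\asymp\log n$. Directly from the definition, $a_n=o(\log n)$, and $a_n\le4a_m$ if $n^{1/4}\le m\le n$.

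5.4. *Proof of Theorem 3.3.* We smooth the indicators, remove the local dependence by resampling in the manner of Chen (1975), and then use Lindeberg's replacement method [compare Chatterjee (2006)].

*Step 1: smoothing.* Let $\delta=L^{-4}$, and let $\ell$ be an independent logistic variable, with distribution function $H$. Then $|H^{(m)}|\le H$ for $m\le3$, and $P(\delta|\ell|>L^{-2})\le2e^{-L^2}$. Put

$$G_i=\sum_{k\notin S}\theta_k\varepsilon_{i+k},\qquad \phi_x(z)=H\{(z-x)/\delta\},\qquad q_x(z)=E\phi_x(W+z).$$

Take levels $t_1,\dots,t_m$ as in Section 2, and let $t$ be the smallest. The joint generating function of the counts has the form

$$E\prod_{i\le\nu}\Big\{1-\sum_jw_{ij}I(X_i>t_j)\Big\},\qquad w_{ij}\ge0,\quad\sum_jw_{ij}\le1.\tag{5.10}$$

Define $f_i=\sum_jw_{ij}\phi_{t_j}\le\phi_t$ and $p_i=\sum_jw_{ij}q_{t_j}\le q_t$. We shall prove that (5.10) equals

$$E\exp\Big\{-\sum_{i\le\nu}p_i(Z_i)\Big\}+o(1).\tag{5.11}$$

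By Lemma 5.1(ii), $\nu P(|X_0-t_j|\le L^{-2})\to0$. So (5.10) equals $E\prod_i\{1-f_i(X_i)\}+o(1)$, and $E\phi_t(X_0)=O(\nu^{-1})$.

*Step 2: resampling.* Let $\mathcal N$ be the set of lags $h$ such that

$$|h|\le L\quad\text{or}\quad\sum_{k\in S}(|\theta_{k-h}|+|\theta_{k+h}|)>L^{-14}.$$

The squares of these sums add up, over $h$, to at most $4|S|^2\le4L^{52}$. Hence $|\mathcal N|=O(L^{80})$.

Now $Eq_t(G_0)^2=E\phi_t(X_0)\phi_t(X')$, where $X'$ has the disturbances in $S$ resampled. Also $\phi_t(z)\le I(z>t-L^{-2})+e^{-L^2}$. Lemma 5.1(iii), with (3.1) for the finitely many small lags, therefore gives

$$Eq_t(G_0)^2\le C\nu^{-1}e^{-L^c},\qquad\sum_{h\in\mathcal N,\,h\ne0}E\phi_t(X_0)\phi_t(X_h)=o(\nu^{-1}).\tag{5.12}$$

For $0\le z\le1$ define

$$F(z)=E\prod_{j\le\nu}\big[\{1-zf_j(X_j)\}e^{-(1-z)p_j(G_j)}\big],$$

and let $M_i$ be the product of the factors with $j-i\notin\mathcal N$. Deleting the $j$th factor changes a product by at most $\phi_t(X_j)+q_t(G_j)$. So, by (5.12) and the Cauchy–Schwarz inequality, uniformly in $z$,

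$$F'(z)=\sum_iE[\{p_i(G_i)-f_i(X_i)\}M_i]+o(1).$$

Let $M_i^*$ be $M_i$ with the $\varepsilon_{i+k}$, $k\in S$, replaced by independent copies. Since $G_i$ does not involve these variables, $E\{p_i(G_i)M_i\}=E\{f_i(X_i)M_i^*\}$. Thus

$$|F'(z)|\le\sum_iE\{\phi_t(X_i)|M_i-M_i^*|\}+o(1).$$

If every $X_j$ and $G_j$ moves by at most $d$, then $M_i$ changes by at most $2d/\delta$. This follows from $|f_j'|\le f_j/\delta$ and $|p_j'|\le p_j/\delta$, together with $ue^{-u}\le1$ and $\sum_ju_j\prod_{l\ne j}(1-u_l)\le1$ for $u_j\in[0,1]$. If all the exchanged variables are at most $L^9$ in modulus, the definition of $\mathcal N$ allows $d=2L^{-5}$. Then $|M_i-M_i^*|\le4/L$.

On the complementary event, the expectation of $\phi_t(X_i)$ is $o(\nu^{-1})$. To check this, take $i=0$ and $k\in S$. We have $P(\eta_k>L^9)\le e^{-cL^9}$. The event $\eta_k<-L^9$ is nonpositively correlated with $\phi_t(X_0)$, and the copies are independent of $\phi_t(X_0)$. By the third moment, these last two sources contribute $O(|S|L^{-27}\nu^{-1})$ in total. We conclude that $F(1)-F(0)\to0$.

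*Step 3: Gaussian replacement.* Let $f$ be bounded, positive and nondecreasing, with $|f^{(m)}|\le(2/\delta)^mf$ for $m\le3$. Then $f(z+u)\le e^{2u_+/\delta}f(z)$. For $k\notin S$ we have $|\theta_k|/\delta\le L^{-9}$, and active tails are at most exponential. So $E\{|\varepsilon|^3e^{2(\theta_k\varepsilon)_+/\delta}\}\le C$.

Replace the $\varepsilon_k$ in $G_0$ by the $\zeta_k$, one at a time. The first two moments agree. By Taylor's formula, the $k$th replacement changes the mean of $f$ by at most $C\delta^{-3}|\theta_k|^3Ef(G^\circ)$, where $G^\circ$ is the current sum without its $k$th term. That term is nonnegative with probability bounded below, so $Ef(G^\circ)$ is at most a constant times the current mean. Since $\delta^{-3}\sum_{k\notin S}|\theta_k|^3\le L^{-1}$, we obtain

$$Ef(Z_0)=\{1+O(L^{-1})\}Ef(G_0),\tag{5.13}$$

and the same holds for every partially replaced sum. This applies to $q_x$ and $q_x^2$, uniformly in $x$.

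Next let $A(g)=\sum_jp_j(g_j)$. For a direction $(b_j)$ put $B=\sum_j|b_j|^3p_j(g_j)$. By Hölder's inequality, the $m$th directional derivative of $A$ is at most $\delta^{-m}A^{1-m/3}B^{m/3}$ in modulus, for $m\le3$. So the third derivative of $e^{-A}$ is bounded by

$$\delta^{-3}B(A^2+3A+1)e^{-A}\le C\delta^{-3}B.$$

Replace the disturbances in $(G_1,\dots,G_\nu)$ one at a time, bounding each term of the Taylor remainder as above. The total change in $Ee^{-A}$ is at most

$$C\delta^{-3}\sum_{k\notin S}|\theta_k|^3\,\nu Eq_t(G_0)=O(L^{-1}).$$

This proves (5.11).

*Step 4: conclusion.* Put $T(x)=Eq_x(Z_0)=P(W+\delta\ell+Z_0>x)$. By (5.13) and Lemma 5.1(ii),

$$T(x)\sim P(X_0>x)\quad\text{if }x\to\infty\text{ and }\Psi(x)\le2L.\tag{5.14}$$

Write $\Lambda_x(Z)=\sum_{i\le\nu}q_x(Z_i)$. Then

$$E|\Lambda-\Lambda_t(Z)|\le\nu\{T(t-3L^{-2})-T(t+3L^{-2})\}+4\nu e^{-L^2}\to0.$$

So $E\Lambda\to\beta$, and (5.11) gives $Ez^N-Ee^{-(1-z)\Lambda}\to0$ for $0\le z\le1$. Both $N$ and $\Lambda$ are tight, and the first assertion follows by passing to convergent subsequences. The others follow from Jensen's inequality and the strict convexity of $e^{-u}$. ∎

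5.5. *Proof of Theorem 3.4*(i). Put $\sigma^2=\operatorname{var}Z_0$ and $\rho_h=\operatorname{cov}(Z_0,Z_h)$. By the definition of $\mathcal N$,

$$|\rho_h-r_h|\le L^{-14}\quad\text{for }h\notin\mathcal N.\tag{5.15}$$

It suffices to show that, under (2.1),

$$\sum_{0\le h<\nu}[\operatorname{cov}\{q_t(Z_0),q_t(Z_h)\}]_+=o(\nu^{-1}).\tag{5.16}$$

For then the variance of $\sum_ip_i(Z_i)$ tends to zero, and (5.11) equals $\exp(-\nu^{-1}\sum_{i,j}w_{ij}\beta_j)+o(1)$, as under independence.

Lags in $\mathcal N$ contribute $o(\nu^{-1})$, by (5.12) and (5.13). Lags with $\rho_h\le0$ contribute nothing, since $q_t$ is monotone. For $\rho=\rho_h>0$, let $\zeta$ be an independent standard Normal variable and define $T_\rho(x)=P\{W+\delta\ell+(\sigma^2-\rho)^{1/2}\zeta>x\}$. Then

$$T(x)=ET_\rho(x-\rho^{1/2}\zeta),\qquad Eq_t(Z_0)q_t(Z_h)=E\{T_\rho(t-\rho^{1/2}\zeta)^2\}.$$

Suppose that $x\to\infty$, $\Psi(x)\le3L/2$ and $a^2\rho\to0$, where $a=\Psi(x)/x$. We claim that

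$$T_\rho(x)\sim T(x),\qquad T_\rho(x-u)\le CT(x)e^{Cau}\quad(u\ge0).\tag{5.17}$$

The inequality follows from $T_\rho\le2T$, (5.9) and (5.14). For the equivalence, choose $u$ with $au\to0$ and $u/\rho^{1/2}\to\infty$. Then $T(x\pm u)\sim T(x)$, and

$$T(x-u)\ge T_\rho(x)P(\rho^{1/2}\zeta\ge-u),$$

$$T(x+u)\le T_\rho(x)+CT(x)E(e^{Ca\rho^{1/2}\zeta};\,\rho^{1/2}\zeta>u)=T_\rho(x)+o\{T(x)\}.$$

This proves (5.17).

Let $h\notin\mathcal N$ and $\nu^{1/4}\le h<\nu$. Then $a_\nu\le4a_h$, so $a_\nu^2\rho\to0$ uniformly. By (5.17), $T_\rho(t-\rho^{1/2}\zeta)/T(t)$ tends to 1 and is bounded by $Ce^{|\zeta|}$. By dominated convergence the covariance is $o(\nu^{-2})$, uniformly in these lags.

Finally let $h\notin\mathcal N$ and $h<\nu^{1/4}$, so that $h>L$. Apply (5.17) at the lower level $x=x_{h^2}<t$, where $a\asymp a_h$. It gives $T_\rho(x)\sim h^{-2}$. Put $z=(t-x)/\rho^{1/2}>0$. The range $\zeta\le z$ contributes at most $T_\rho(x)T(t)$ to $E\{T_\rho(t-\rho^{1/2}\zeta)^2\}$. The range $\zeta>z$ contributes at most

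$$CT_\rho(x)^2E(e^{\zeta-z};\,\zeta>z)\le CT_\rho(x)^2P(\zeta>z)\le CT_\rho(x)T(t).$$

These lags therefore contribute at most $C\nu^{-1}\sum_{h>L}h^{-2}$, and (5.16) follows. ∎

5.6. *Proof of Theorem 3.4*(ii) *and* (iii). Put $t=x_\nu$ and $a=a_\nu$. By (5.9) and (5.14), $T(x)\asymp\nu^{-1}$ when $x=t+O(1/a)$. The hypothesis and Theorem 3.3, applied along subsequences on which $\nu T(x)$ converges, then give

$$E|\Lambda_x(Z)-\nu T(x)|\to0\quad\text{whenever }x=t+O(1/a).\tag{5.18}$$

Let $I$ and $J$ be independent and uniform on $\{1,\dots,\nu\}$. We shall show that

$$a^2\rho_{I-J}\to0\quad\text{in probability}.\tag{5.19}$$

We may pass to subsequences. By Lemma 5.1(ii), (5.9) and (5.14), we may assume that

$$g_\nu(y)=T(t-y/a)/T(t)$$

converges locally uniformly to a continuous nondecreasing function $g$, with $g(-\infty)=0$, $g(0)=1$ and $g(\infty)=\infty$. Fix $d>0$ with $g(d)\ge4$. We may also assume that $a\sigma$ is bounded or tends to infinity.

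*Case 1: $a\sigma$ is bounded.* Eventually $T(t-d/a)-2T(t)+T(t+d/a)\ge T(t)$. So there is an $x$ within $d/a$ of $t$ with $T''(x)\ge ca^2/\nu$. Since $q_x(z)\le2T(x-z)\le C\nu^{-1}e^{Ca|z|}$, the variables $\Lambda_x(Z)$ are bounded in fourth mean. By (5.18) their variance tends to zero. Mehler's expansion gives

$$\operatorname{var}\Lambda_x(Z)=\sum_{m\ge1}\frac{T^{(m)}(x)^2}{m!}\sum_{i,j}\rho_{i-j}^m.$$

Each inner sum is nonnegative, by Schur's product theorem. The term $m=2$ is at least $cE(a^2\rho_{I-J})^2$, and (5.19) follows.

*Case 2: $a\sigma\to\infty$.* We represent weighting by $\Lambda_t$ as a random displacement of $Z$. This device is borrowed from Gaussian multiplicative chaos; see Shamov (2016).

Let $U$ have density $q_t/T(t)$ with respect to the $N(0,\sigma^2)$ law, and put $V_\nu=U/(a\sigma^2)$. Translating the Normal density shows that

$$Ee^{yV_\nu}=g_\nu(y)\exp\{y^2/(2a^2\sigma^2)\}.$$

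So $V_\nu$ converges in law to a variable $V$ with moment generating function $g$. Since $g(-\infty)=0$, we have $V>0$ almost surely. In particular $U/\sigma\to\infty$ in probability.

Let $s$ be a symmetric random sign, take $s,U,I,J,Z$ to be independent, and define

$$Z_j'=Z_j+(sU-Z_I)\rho_{I-j}/\sigma^2.$$

This replaces $Z_I$ by $sU$ and leaves the residuals from regression on $Z_I$ unchanged. Hence, given $s$, the law of $Z'$ has density $z\mapsto\Lambda_t(sz)/\{\nu T(t)\}$ with respect to that of $Z$. By (5.18), the total variation distance between the two laws tends to zero. Therefore $\Lambda_t(Z')\to1$ in probability.

Put $Y_j=sV_\nu a^2\rho_{I-j}$. Fix $0<b<1$, let $m(y)=\min(y-b|y|,d)$, and define

$$\Lambda^\circ=\sum_{j\le\nu}q_t\{Z_j+m(Y_j)/a\}.$$

With probability tending to 1 we have $|Z_I|\le bU$, and then $\Lambda^\circ\le\Lambda_t(Z')$. Moreover $\Lambda^\circ\le\Lambda_{t-d/a}(Z)$, which is uniformly integrable by (5.18). It follows that $\limsup E\Lambda^\circ\le1$.

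The $Y_j$ are independent of $Z$, so $E\Lambda^\circ=\nu T(t)\,Eg_\nu\{m(Y_J)\}$. Now $g_\nu\to g$ uniformly on $(-\infty,d]$, and $g\{m(y)\}\to g\{\min(y,d)\}$ uniformly in $y$ as $b\to0$. Averaging over $s$, we obtain

$$\limsup E\chi(|Y_J|)\le1,\qquad\text{where }\chi(y)=\tfrac12[g\{\min(y,d)\}+g(-y)].$$

For $0\le y\le d$ we have $\chi(y)=E\cosh(yV)$, and for $y>d$ we have $\chi(y)\ge2$. Thus $\chi\ge1$, and $\chi$ is bounded away from 1 outside each neighborhood of zero. Hence $Y_J\to0$ in probability. Since $V>0$, this proves (5.19).

Each lag $h\le\nu/2$ arises from at least $\nu/2$ pairs $(i,j)$, and $|\mathcal N|=o(\nu)$. So (5.15) and (5.19) show that only $o(\nu)$ lags $h\le\nu/2$ satisfy $a_\nu^2|r_h|>c$. As $a_h\le Ca_\nu$ for all but boundedly many of these lags, part (ii) follows.

For (iii), sufficiency is part (i). Conversely, if the Poisson property holds, then by (ii), for each $c>0$ and all large $n$, there is an $h\in[n/2,n]$ with $a_h^2|r_h|\le c$. Monotonicity gives $a_n^2|r_n|\le16a_h^2|r_h|\le16c$. ∎
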